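# Squeezed States of the N-Particle Calogero-Sutherland Model and Their Resolution of the Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenstates of $\mu J^-+\nu J^+$, $0<|\nu/\mu|<1$, in a discrete representation of su(1,1) are shown to resolve the identity. The measure is positive, explicit and unique, and it is carried by equally spaced lines in the eigenvalue plane. The exponential and Laguerre squeezed states are then extended to the $N$-particle Calogero-Sutherland model of type $B_N$, as joint eigenstates of $N$ commuting ladder operators. The main result is that these states resolve the identity with a positive measure for every $N$ and all positive couplings. Consequences for optical systems are also given.

## 1. Introduction

The squeezed states of the harmonic oscillator owe much of their usefulness to two properties. They are eigenstates of a combination of ladder operators, and at fixed squeezing they resolve the identity. For the su(1,1) algebra

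$$[J^+,J^-]=-2J^0,\qquad [J^0,J^\pm]=\pm J^\pm, \tag{1.1}$$

the first property serves as the definition:

$$(\mu J^-+\nu J^+)|\beta\rangle=\beta|\beta\rangle,\qquad 0<|\nu/\mu|<1. \tag{1.2}$$

The solutions are minimum uncertainty states. Fu and Sasaki [1] wrote them as displaced exponential states, which cut off to Laguerre polynomials at special eigenvalues. They found Perelomov's coherent states among them and applied the result to the two-particle Calogero-Sutherland (CS) model. Trifonov [2] also solved (1.2), and Brif [3] solved the eigenvalue problem for every combination of the three generators.

Less is known about the second property. It holds for $\nu=0$ [4], and for Perelomov's states when the Bargmann index satisfies $k>1/2$ (see [5]). Mouayn [6] built states from Meixner-Pollaczek polynomials with a real label, for which the identity is recovered in a limit. We know of no resolution of the identity by the solutions of (1.2) at fixed $\mu,\nu$. For many particles, coherent states of displacement type are available [7], but (1.2) is infinitely degenerate and no longer determines a state.

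In this paper we settle both questions. Sec. 2 gives the measure for su(1,1). In Sec. 3 we complete (1.2) to $N$ commuting equations for the $N$-particle model and find all their solutions. Sec. 4 contains the main result, Theorem 3: these states resolve the identity with a positive measure. Optical systems are treated in Sec. 5, and a moment formula is proved in Appendix A.

Several ingredients come from earlier work. The expansion coefficients of the states of Sec. 3 are multivariable Meixner-Pollaczek polynomials [8], whose known orthogonality corresponds to the limit $|\nu/\mu|=1$. A measure carried by equally spaced lines occurs, after a Möbius map, in the work of Kriete and Trutt on the Cesàro operator [9]. Our proof uses the matrix description of the CS model [10, 11] and the Householder reduction familiar from random matrices [12]. The weighted unipotent integral that gives positivity is modelled on Rankin-Selberg theory [13].

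We use the notation

$$\zeta=e^{i\theta}\tanh r,\quad \zeta^2=-\frac\nu\mu,\quad \alpha=re^{i\theta},\quad \tau=e^{i\theta}\tanh 2r,\quad \epsilon=\frac{1-|\zeta|^2}{1+|\zeta|^2}, \tag{1.3}$$

and $(a)_n=\Gamma(a+n)/\Gamma(a)$. The displacement operator $D(\alpha)=\exp(\alpha J^+-\bar\alpha J^-)$ is the unitary operator of the group representation, so the convergence of its power series plays no role. We put

$$\mathbb L=\tfrac12\mathbb Z+i\mathbb R,\qquad \int_{\mathbb L}f(s)\,ds=\sum_{n\in\mathbb Z}\int_{\mathbb R}f\!\left(\tfrac n2+it\right)dt. \tag{1.4}$$

The equation $\int|s\rangle\langle s|\,d\sigma=1$ means that $\int|\langle\psi|s\rangle|^2d\sigma=\|\psi\|^2$ for all $\psi$. It suffices to check this on a dense subspace. Indeed, if $\psi_n\to\psi$, the functions $\langle\psi_n|s\rangle$ converge pointwise and are then Cauchy in $L^2(\sigma)$.

## 2. The su(1,1) algebra

Consider the discrete representation with basis $|k,n\rangle$ and any $k>0$. Represent $|\psi\rangle$ by the function $\langle k,0|e^{zJ^-}|\psi\rangle$. Then $J^-=\partial_z$ and $J^+=z^2\partial_z+2kz$. With $\beta=2\mu\zeta s$, the solution of (1.2) is

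$$e_s(z)=(1-\zeta^2z^2)^{-k}h^s=\sum_{n\ge0}q_n(s)(\zeta z)^n,\qquad h=\frac{1+\zeta z}{1-\zeta z}. \tag{2.1}$$

Here $q_n$ is a Meixner-Pollaczek polynomial of degree $n$. The radius of convergence exceeds 1, so the state

$$|s\rangle=\sum_{n\ge0}\sqrt{\frac{n!}{(2k)_n}}\;\zeta^nq_n(s)\,|k,n\rangle \tag{2.2}$$

is normalizable for every $s\in\mathbb C$.

**Theorem 1.** *There is exactly one positive measure $\sigma$ on $\mathbb C$ with $\int|s\rangle\langle s|\,d\sigma=1$. It is carried by $\mathbb L$ and has the density*

$$w_k\!\left(\tfrac n2+it\right)=\frac{(2-2\epsilon)^{2k}}{2\pi\,\Gamma(2k)}\sum_{\substack{j,l\ge0\\ j-l=n}}\frac{\epsilon^{j+l}}{j!\,l!}\left|\Gamma\!\left(k+\tfrac{j+l}2+it\right)\right|^2. \tag{2.3}$$

*Proof.* For $h=e^{x+iy}$ and $s=\frac n2+it$ we have $h^s\bar h^{-\bar s}=e^{2itx+iny}$. Expand $(\cosh x-\epsilon\cos y)^{-2k}$ in powers of $\epsilon e^{\pm iy}$ and use the Fourier integral

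$$(\cosh x)^{-c}=\frac{2^c}{2\pi\Gamma(c)}\int e^{2itx}\left|\Gamma\!\left(\tfrac c2+it\right)\right|^2dt .$$

The result is

$$\int_{\mathbb L}h^s\bar h^{-\bar s}\,w_k(s)\,ds=\left(\frac{1-\epsilon}{\cosh x-\epsilon\cos y}\right)^{2k}. \tag{2.4}$$

This characteristic function is analytic near the origin, so $w_k$ has a finite exponential moment.

For $h$ as in (2.1), the right side of (2.4) equals $|1-\zeta^2z^2|^{2k}(1+|z|^2)^{-2k}$. Hence

$$\int_{\mathbb L}e_s(z)\,\overline{e_s(-z)}\,w_k(s)\,ds=(1+|z|^2)^{-2k}.$$

The exponential moment allows us to compare Taylor coefficients, which gives

$$\int_{\mathbb L}q_n(s)\,\overline{q_{n'}(s)}\,w_k(s)\,ds=\delta_{nn'}\frac{(2k)_n}{n!}\,|\zeta|^{-2n}. \tag{2.5}$$

This is the resolution of the identity.

Conversely, (2.5) fixes all moments of $s^j\bar s^{\,l}$. A measure with an exponential moment is determined by its moments, so $\sigma$ is unique. ∎

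In particular, no positive weight with respect to the area $d^2\beta$ can work. This differs from both the oscillator and the case $\nu=0$.

## 3. Calogero-Sutherland model

### 3.1 Summary: the model and Jack polynomials

On the region $x_1>\dots>x_N>0$ consider

$$\mathcal H=\frac12\sum_i\left(-\partial_{x_i}^2+x_i^2+\frac{\lambda(\lambda-1)}{x_i^2}\right)+\sum_{i<j}\left(\frac{g(g-1)}{(x_i-x_j)^2}+\frac{g(g-1)}{(x_i+x_j)^2}\right), \tag{3.1}$$

where $g>0$ and $k=\frac\lambda2+\frac14>0$. The case $N=1$ is the relative motion studied in [1]. The normalized ground state is

$$\Psi_0\propto\prod_ix_i^\lambda e^{-x_i^2/2}\prod_{i<j}(x_i^2-x_j^2)^g ,$$

and the su(1,1) generators are

$$J^0=\tfrac12\mathcal H,\qquad J^\pm=\tfrac12\sum_ix_i^2-J^0\mp\tfrac12\sum_i\left(x_i\partial_{x_i}+\tfrac12\right).$$

Put $y_i=x_i^2$, $\partial_i=\partial/\partial y_i$, $b=2k+g(N-1)$ and

$$B=\sum_i(y_i\partial_i^2+2k\partial_i)+2g\sum_{i\ne j}\frac{y_i}{y_i-y_j}\partial_i. \tag{3.2}$$

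Let $\mathcal V$ be the space of symmetric polynomials in $y$. We identify $f\in\mathcal V$ with the wave function $\Psi_0e^{-B}f$. Then $\mathcal V$ is dense in the Hilbert space, $|0\rangle=1$, and

$$J^+=\sum_iy_i,\qquad J^-=B,\qquad J^0=\sum_iy_i\partial_i+\tfrac12Nb. \tag{3.3}$$

Let $P_\kappa$ be the monic Jack polynomial with parameter $1/g$, where the partition $\kappa$ has at most $N$ parts. With $a$ and $l$ the arm and leg lengths of a box, set

$$H_\kappa=\prod_{\rm boxes}(a+gl+1),\qquad H'_\kappa=\prod_{\rm boxes}(a+gl+g),\qquad [c]_\kappa=\prod_i(c-g(i-1))_{\kappa_i},$$

$$\Phi_\kappa=\frac{P_\kappa}{[b]_\kappa P_\kappa(1^N)},\qquad s^\kappa_i=\kappa_i+k+g(N-i).$$

Let $\Lambda$ be the algebra of symmetric polynomials in $s=(s_1,\dots,s_N)$. We need four known facts.

**(a)** [14] The $\Phi_\kappa$ are orthogonal, and

$$\|\Phi_\kappa\|^2=\frac{H_\kappa}{[b]_\kappa P_\kappa(1^N)},\qquad e^{tB}\Phi_\kappa=\sum_{\eta\subset\kappa}t^{|\kappa|-|\eta|}\binom\kappa\eta\Phi_\eta. \tag{3.4}$$

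Here $\binom\kappa\eta$ is the generalized binomial coefficient. The polynomial $L_\kappa=e^{-B}\Phi_\kappa$ is the generalized Laguerre polynomial, up to normalization.

**(b)** [15, (2.4), (3.8)] We have $\binom\kappa\eta=d_\eta(s^\kappa)$, where $d_\eta\in\Lambda$ is given by

$$H_\eta\,d_\eta(s)=\sum_T c_T\prod_{(i,j)\in\eta}\left(s_{T(i,j)}-s^0_{T(i,j)}-j+1+g(i-1)\right). \tag{3.5}$$

The sum runs over reverse tableaux. The weights satisfy $c_T\ge0$ and $\sum_Tc_T=P_\eta(1^N)=[Ng]_\eta/H'_\eta$.

**(c)** [15, (1.1)] For every $u\in\Lambda$ there is a differential operator $I(u)$, a polynomial in the Sekiguchi operators, with $I(u)P_\kappa=u(s^\kappa)P_\kappa$. These are the integrals of motion, and $I(\sum_is_i)=J^0$.

**(d)** [16] If $\kappa$ is $\eta$ with one box added, then $P_\kappa$ occurs in $J^+P_\eta$ with a nonzero coefficient. Moreover $e^{tJ^+}|0\rangle=\sum_\eta t^{|\eta|}P_\eta/H_\eta$.

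### 3.2 Squeezed states

Since $J^+$ is a multiplication operator, a power of $\operatorname{ad}J^+$ annihilates $I(u)$. Taking adjoints shows the same for $\operatorname{ad}J^-$. Thus $I(u)$, which commutes with $J^0$, generates a finite-dimensional $\mathrm{sl}_2$-module. The group $SL(2,\mathbb C)$ acts by automorphisms on the algebra generated by these modules. We define the ladder operators

$$A(u)=e^{\zeta\operatorname{ad}J^+}\,e^{\operatorname{ad}J^-/2\zeta}\,I(u). \tag{3.6}$$

Both series terminate, so the $A(u)$ are commuting differential operators. By (1.1),

$$2\mu\zeta\,A(s_1+\dots+s_N)=\mu J^-+\nu J^+. \tag{3.7}$$

Each $A(u)$ changes the degree by a bounded amount. It therefore acts on formal series in the $\Phi_\eta$, and we read eigenvalue equations coefficient by coefficient. Put

$$\chi_t(s)=\sum_\eta t^{|\eta|}d_\eta(s)\,\Phi_\eta. \tag{3.8}$$

**Theorem 2.** *For every $s\in\mathbb C^N$ the equations $A(u)|s\rangle=u(s)|s\rangle$, $u\in\Lambda$, have exactly one solution with $\langle0|s\rangle=1$. It is normalizable, and*

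$$|s\rangle=e^{\zeta J^+}\chi_{2\zeta}(s)\ \propto\ D(\alpha)\,\chi_\tau(s). \tag{3.9}$$

*Proof.* For $t\neq0$ let $I_t(u)=e^{\operatorname{ad}J^-/t}I(u)$. By (3.4),

$$\chi_t(s^\kappa)=t^{|\kappa|}e^{J^-/t}\Phi_\kappa. \tag{3.10}$$

These vectors form a basis of $\mathcal V$ and are eigenvectors of $I_t(u)$ with eigenvalues $u(s^\kappa)$. Each coefficient of $(I_t(u)-u(s))\chi_t(s)$ is a polynomial in $s$ that vanishes at all $s^\kappa$. Hence it vanishes identically.

Write $[\chi]_\eta$ for the coefficient of $\Phi_\eta$ in $\chi$. The identity

$$[\chi]_\eta=t^{|\eta|}\,[I_t(d_\eta)\chi]_0$$

holds on the basis (3.10). Each side involves only finitely many coefficients, so it holds for all formal series. Thus every formal solution of $I_t(u)\chi=u(s)\chi$ is a multiple of $\chi_t(s)$. Since $e^{\zeta J^+}$ is invertible on formal series, this proves uniqueness and the first formula in (3.9).

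Next let $M=gN+\max_i|s_i-s_i^0|$. By (3.5), $H_\eta|d_\eta(s)|\le P_\eta(1^N)\prod_i(M)_{\eta_i}$. Together with (3.4) this gives

$$|d_\eta(s)|^2\|\Phi_\eta\|^2\le\prod_{i=1}^N\frac{(M)_{\eta_i}^2\,(Ng)_{\eta_i}}{\eta_i!\,(g)_{\eta_i}(2k)_{\eta_i}}. \tag{3.11}$$

The right side grows polynomially and $|\tau|<1$. The components of $\chi_\tau(s)$ therefore decay exponentially, so it is a smooth vector of the representation.

The operators $J^\pm$ and $I(u)$ are polynomially bounded in the degree. They act on smooth vectors, and conjugation by $D(\alpha)$ agrees there with the $SL(2,\mathbb C)$ action. In that group,

$$D(\alpha)^{-1}e^{\zeta J^+}e^{J^-/2\zeta}=e^{J^-/\tau}(\cosh r)^{2J^0}.$$

Hence $A(u)D(\alpha)=D(\alpha)I_\tau(u)$, and $D(\alpha)\chi_\tau(s)$ is a nonzero normalizable solution. By uniqueness it is proportional to $|s\rangle$. ∎

The two forms found in [1] extend as follows.

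**Case 1.** Suppose that no $d_\eta(s)$ vanishes. Define a diagonal operator by $M_sP_\eta=H_\eta d_\eta(s)\Phi_\eta$. Fact (d) gives the exponential form

$$|s\rangle\propto D(\alpha)\exp\!\left(\tau M_sJ^+M_s^{-1}\right)|0\rangle. \tag{3.12}$$

**Case 2.** The series (3.8) cuts off exactly when $s$ is a permutation of some $s^\kappa$, because (3.10) is a joint eigenbasis of $\mathcal V$. In that case

$$|s^\kappa\rangle\propto D(\alpha)\,L_\kappa(-\tau y)\,|0\rangle, \tag{3.13}$$

where symmetric polynomials in $y$ act as creation operators. For $\kappa=0$ this is Perelomov's state.

## 4. Resolution of the identity

**Theorem 3.** *Let $N\ge1$, $k>0$, $g>0$ and $0<|\nu/\mu|<1$. There is a symmetric function $w\ge0$ on $\mathbb L^N$ such that*

$$\int_{\mathbb L^N}|s\rangle\langle s|\;w(s)\,ds_1\cdots ds_N=1. \tag{4.1}$$

A rotation generated by $J^0$ removes the phase of $\zeta$, so we assume $0<\zeta<1$ from now on. We first reduce (4.1) to a moment problem. We then express the moments through a positive definite function on $GL(N,\mathbb C)$ and obtain $w$ from its spectral decomposition.

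### 4.1 The moment problem

For $u\in\Lambda$ let $\psi_u=A(u)^\dagger|0\rangle\in\mathcal V$. Then $\langle\psi_u|s\rangle=u(s)$.

Every $\psi\in\mathcal V$ has this form. Indeed, $u(s)=\langle\psi|s\rangle$ is a symmetric polynomial. The vector $e^{\zeta J^-}(\psi-\psi_u)$ is orthogonal to the basis $\chi_{2\zeta}(s^\kappa)$, and so $\psi=\psi_u$. It therefore suffices to find $w\ge0$ with

$$\int_{\mathbb L^N}u(s)\,\overline{v(s)}\,w(s)\,ds=\langle\psi_u|\psi_v\rangle,\qquad u,v\in\Lambda. \tag{4.2}$$

### 4.2 A positive definite function on GL(N,ℂ)

Let $G=GL(N,\mathbb C)$ and $\rho_i=\frac{N+1}2-i$. For $u\in\Lambda$ let $C_u$ be the holomorphic bi-invariant differential operator on $G$ that multiplies the matrix elements of the holomorphic representation of highest weight $\ell$ by $u(\ell+\rho)$.

Let $\mathcal P$ be the algebra of finite sums $p=\sum_ju_j\bar v_j$ with $u_j,v_j\in\Lambda$. Put $C_p=\sum_jC_{u_j}C_{v_j}^*$, where the star is the formal adjoint for Haar measure.

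The Plancherel theorem for $G$ [17] decomposes $L^2(G)$ into the principal series induced from the characters $\prod_it_i^{s_i}\bar t_i^{\,-\bar s_i}$, $s\in\mathbb L^N/S_N$, with a polynomial density. Consequently there is a projection-valued measure $E$ on $\mathbb L^N/S_N$ with three properties:

- Its values belong to the von Neumann algebra generated by the left translations.
- It vanishes on sets of Lebesgue measure zero.
- $C_p=\int p\,dE$ on $C_c^\infty(G)$.

Put $\omega=2k+N-1$ and $|a|^2=\operatorname{tr}aa^*$. Let $\mathcal K$ be the boson Fock space whose exponential vectors satisfy $\langle\operatorname{Exp}a,\operatorname{Exp}a'\rangle=e^{\operatorname{Re}\operatorname{tr}aa'^*}$. Define $F:G\to\mathcal K$ by

$$F(a)=c\,|\det a|^\omega e^{-|a|^2}\operatorname{Exp}(\sqrt{2\epsilon}\,a). \tag{4.3}$$

Haar measure $da$ is $|\det a|^{-2N}$ times Lebesgue measure. Since $\omega>N-1$ and $\epsilon<1$, we may choose $c$ so that $F$ has norm 1 in $L^2(G,\mathcal K)$. A linear change of variables gives

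$$\phi(h):=\int_G\langle F(a),F(ah)\rangle\,da=\frac{(2-2\epsilon)^{N\omega}\,|\det h|^\omega}{\det(1+hh^*-\epsilon h-\epsilon h^*)^\omega}. \tag{4.4}$$

For $N=1$ this is (2.4).

For every left-invariant differential operator $X$ we have

$$\|XF(a)\|\le C\,\Xi(a),\qquad \Xi(a)=|\det a|^\omega e^{-(1-\epsilon)|a|^2/2}, \tag{4.5}$$

and

$$\int_G\Xi(a)\,\Xi(ah)\,da=C'\,|\det h|^\omega\det(1+hh^*)^{-\omega}. \tag{4.6}$$

The function (4.6) is integrable over the group $G_+$ of upper triangular matrices with unit diagonal. To see this, write $a$ as a unitary matrix times an upper triangular matrix $t$ with positive diagonal. The Jacobian is $\prod_it_{ii}^{2(N-i)+1}$. The Gaussian integral over $h\in G_+$ contributes $\prod_it_{ii}^{-2(N-i)}$. What remains is the integral of $\prod_it_{ii}^{4k-1}$ against a Gaussian, which is finite.

For $\xi\in\mathbb C^{N-1}$ define

$$T_\xi[f]=\int_{G_+}f(n)\,e^{-2i\operatorname{Im}\sum_j\xi_jn_{j,j+1}}\,dn,\qquad d\varrho_g(\xi)=\prod_{j=1}^{N-1}|\xi_j|^{2g(N-j)-2}\,d^2\xi_j. \tag{4.7}$$

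The exponential is a unitary character of $G_+$. By (4.5), (4.6) and integration by parts, $T_\xi[C_p\phi]$ is continuous and rapidly decreasing in $\xi$. It is therefore integrable against $\varrho_g$ for every $g>0$.

**Lemma 1.** *If $f$ is continuous, positive definite and integrable on $G_+$, then $T_\xi[f]\ge0$.*

*Proof.* The product $f_\xi$ of $f$ and the character is positive definite. Since $G_+$ is nilpotent, it has Følner sets $S_l$, and

$$0\le\frac1{|S_l|}\int_{S_l}\int_{S_l}f_\xi(n^{-1}n')\,dn\,dn'=\int f_\xi(n)\,\frac{|S_l\cap S_ln^{-1}|}{|S_l|}\,dn\longrightarrow T_\xi[f].\qquad∎$$

Let $\mathfrak g_+$ be the space of strictly upper triangular matrices. With $\mathbf e$ the first basis vector, put

$$K(Y)=\det(\mathbf e,Y\mathbf e,\dots,Y^{N-1}\mathbf e).$$

On $N\times N$ matrices we write the Fourier transform as $f(z)=\int e^{2i\operatorname{Im}\operatorname{tr}zY}\hat f(Y)\,dY$.

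**Lemma 2.** *Let $f$ be invariant under unitary conjugation and integrable on $\mathfrak g_+$, and let $\hat f$ be continuous and rapidly decreasing. For $g\ge1$,*

$$\int d\varrho_g(\xi)\int_{\mathfrak g_+}f(z)\,e^{-2i\operatorname{Im}\sum_j\xi_jz_{j,j+1}}\,dz=c_N\int\hat f(Y)\,|K(Y)|^{2g-2}\,dY, \tag{4.8}$$

*where $c_N>0$ depends only on $N$.*

*Proof.* By Fourier inversion, the inner integral on the left is a constant times the integral of $\hat f$ over the upper Hessenberg matrices with $Y_{j+1,j}=\xi_j$.

On the right, bring $Y$ to this form by successive conjugations with $U(N-1),U(N-2),\dots$, which preserve $\hat f$ and $|K|$. Step $j$ rotates a vector of $\mathbb C^{N-j}$ onto the first axis and contributes the radial measure $|\xi_j|^{2(N-j)-2}d^2\xi_j$. On Hessenberg matrices $K=\prod_j\xi_j^{N-j}$. The powers of $|\xi_j|$ add up to those in $\varrho_g$. ∎

The connection with the CS model is the following formula, proved in Appendix A.

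**Proposition.** *For all $k,g>0$ and $u,v\in\Lambda$,*

$$\int T_\xi[C_{u\bar v}\phi]\,d\varrho_g(\xi)=Z\,\langle\psi_u|\psi_v\rangle,\qquad Z=\int T_\xi[\phi]\,d\varrho_g(\xi). \tag{4.9}$$

Here $Z>0$, because $T_\xi[\phi]$ is continuous, nonnegative by Lemma 1, and positive at $\xi=0$.

### 4.3 Construction of the measure

For $F_1,F_2\in C_c^\infty(G,\mathcal K)$ put

$$f_{12}(h)=\int_{U(N)}dU\int_G\langle F_1(a),F_2(aUhU^{-1})\rangle\,da ,$$

where $dU$ has total mass 1. The function $f_{11}$ is positive definite, so $T_\xi[f_{11}]\ge0$. Lemma 2 with $g=1$, applied to $z\mapsto f_{11}(1+z)$, gives

$$\int T_\xi[f_{11}]\,d\varrho_1=c_Nf_{11}(1)=c_N\|F_1\|^2. \tag{4.10}$$

Write $d\varrho_g=\vartheta\,d\varrho_1$. For $R=1,2,\dots$ let $\vartheta_R$ equal $\min(\vartheta,R)$ on $|\xi|\le R$ and zero elsewhere. By (4.10), the formula

$$\langle F_1,X_RF_2\rangle=\int T_\xi[f_{12}]\,\vartheta_R\,d\varrho_1 \tag{4.11}$$

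defines an increasing sequence of operators on $L^2(G,\mathcal K)$ with $0\le X_R\le c_NR$.

A simultaneous left translation of $F_1$ and $F_2$ does not change $f_{12}$. Hence $X_R$ commutes with left translations, and therefore with $E$. It follows that

$$\sigma_R(S)=\langle F,X_RE(S)F\rangle=\langle E(S)F,X_RE(S)F\rangle \tag{4.12}$$

is an increasing sequence of positive, absolutely continuous measures on $\mathbb L^N/S_N$.

To find their moments, choose cutoffs $\gamma_l\in C_c^\infty(G)$ that equal 1 on an exhausting sequence of compact sets and whose left-invariant derivatives are bounded uniformly in $l$. Convolutions of indicator functions with a fixed bump function will do.

By (4.5), $\gamma_lF\to F$ and $C_p(\gamma_lF)\to C_pF$ in $L^2$. Since $\int p\,dE$ is closed, $F$ lies in its domain and is mapped to $C_pF$.

Now put $F_1=\gamma_lF$ and $F_2=C_p(\gamma_lF)$ in (4.11). The function $C_p\phi$ is invariant under unitary conjugation, so $f_{12}\to C_p\phi$ pointwise. The convergence is dominated by (4.6). Therefore

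$$\int p\,d\sigma_R=\langle F,X_RC_pF\rangle=\int T_\xi[C_p\phi]\,\vartheta_R\,d\varrho_1,\qquad p\in\mathcal P. \tag{4.13}$$

Define $w$ by

$$w(s)\,ds=Z^{-1}\lim_{R\to\infty}d\sigma_R, \tag{4.14}$$

lifted symmetrically to $\mathbb L^N$. The right side of (4.13) tends to $\int T_\xi[C_p\phi]\,d\varrho_g$. Monotone convergence, applied to $|p|^2$, shows that every $p\in\mathcal P$ is square integrable against $w$. We may then pass to the limit in (4.13) for every $p$. By (4.9) the result is (4.2), which proves Theorem 3. ∎

### 4.4 Discussion

(1) The map $\psi\mapsto\langle s|\psi\rangle$ is an isometry into $L^2(w)$ that turns $A(u)^\dagger$ into multiplication by $\overline{u(s)}$. The adjoint ladder operators thus have commuting normal extensions.

(2) The polynomials $\langle\Phi_\kappa|s\rangle$ are orthogonal for the Hermitian product of $L^2(w)$. This extends (2.5) to any number of variables and any positive Jack parameter.

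(3) At $g=1$ the model is the antisymmetric part of $N$ one-particle models, and $I(u)=u(J_1^0,\dots,J_N^0)$. Then $|s\rangle$ is a constant times $|s_1\rangle\wedge\dots\wedge|s_N\rangle/\prod_{i<j}(s_i-s_j)$. By Theorem 1 one may take

$$w(s)\propto\prod_{i<j}|s_i-s_j|^2\prod_iw_k(s_i). \tag{4.15}$$

## 5. Some su(1,1) optical systems

The Holstein-Primakoff, amplitude-squared, two-mode and four-mode systems of [1] are direct sums of discrete representations. Theorem 1 applies to each summand. For example, take $J^-=\frac12a^2$, and let $|s\rangle_0$ and $|s\rangle_1$ be the even and odd eigenstates of $\mu a^2+\nu a^{\dagger2}$. On the whole Fock space,

$$\int_{\mathbb L}\Big(w_{1/4}(s)\,|s\rangle_0\,{}_0\langle s|+w_{3/4}(s)\,|s\rangle_1\,{}_1\langle s|\Big)\,ds=1. \tag{5.1}$$

For $J^-=ab$, the sector with photon number difference $\pm n$ carries the weight $w_{(n+1)/2}$.

In the even sector of (5.1), Perelomov's states are the squeezed vacua, and they admit no positive resolution of the identity (compare [5]). Such a measure on the unit disc would need the increasing radial moments $n!/(\frac12)_n$, which is impossible. The ladder-operator states have no such restriction on $k$.

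## 6. Conclusion

We have shown that the ladder-operator squeezed states of su(1,1) resolve the identity, with a unique measure on a discrete family of lines. For the $B_N$ CS model we have found all joint squeezed states, with their exponential and Laguerre forms, and proved that they resolve the identity for all $N$ and all positive couplings.

For $N\ge2$ the density is given by (4.11), (4.12) and (4.14). We have a closed form only at $g=1$, and we do not claim uniqueness. For the many-particle model of type $A$, Theorem 1 applies in each su(1,1) sector, but a version of Theorem 3 remains to be found.

## Appendix A. Proof of Eq. (4.9)

By sesquilinearity we may assume that $u$ and $v$ have real coefficients.

For complex $k$ with $\operatorname{Re}k>0$, the Gaussian integral in (4.4) bounds every left-invariant derivative of $\phi$ by a multiple of (4.6), with $\operatorname{Re}\omega$ in place of $\omega$, locally uniformly in $k$. Hence both integrals in (4.9) are holomorphic for $\operatorname{Re}k>0$, $\operatorname{Re}g>0$. The quantity $\langle\psi_u|\psi_v\rangle$ is rational in $(k,g)$ and regular for $k,g>0$, by Sec. 3.1. It therefore suffices to prove (4.9) for sufficiently large real $k$ and $g$. Put $m=g-1$.

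### A.1 Radial parts

Let $\mathcal D$ be the algebra of conjugation-invariant holomorphic differential operators with polynomial coefficients in a matrix $z$. For $Q\in\mathcal D$ define an operator $\check Q$ in the matrix $Y$ by $Qe^{\operatorname{tr}zY}=\check Qe^{\operatorname{tr}zY}$. Regard $f\in\mathcal V$ as a function of the eigenvalues of $Y$, and put

$$\Theta(Q)f=K^{-m}\,\check Q\,(K^mf). \tag{A.1}$$

This is again in $\mathcal V$, and it is polynomial in $m$. To see this, replace $\mathbf e$ in $K$ by a variable vector $\mathbf x$. Then (A.1) is a $G$-invariant function of $(\mathbf x,Y)$ on the set $K\ne0$. Every orbit there contains a pair consisting of $\mathbf e$ and a companion matrix, where $K=1$. So (A.1) is a polynomial in $m$ and the coefficients of the characteristic polynomial of $Y$. The map $\Theta$ reverses products.

Consider the following elements of $\mathcal D$:

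$$L^-=\sum_i\frac\partial{\partial z_{ii}},\qquad L^+=\sum_{i,j}(z^2)_{ij}\frac\partial{\partial z_{ij}}+\omega\operatorname{tr}z,$$

$$\mathcal C_u=(\det z)^{-\omega/2}\,C_u\,(\det z)^{\omega/2}=C_{u(\,\cdot\,+\omega/2)}.$$

We claim that

$$\Theta(L^-)=J^+,\qquad\Theta(\mathcal C_u)=I(u),\qquad\Theta(L^+)=J^-. \tag{A.2}$$

The first equation holds because $\check L^-=\operatorname{tr}Y$.

For the second, bi-invariance gives $\check{\mathcal C}_u=\mathcal C_u$. We use the theorem of Etingof and Kirillov [10]: for an integer $m\ge0$, the function $K^mP_\kappa$ is a linear combination of matrix elements of the irreducible representation with highest weight

$$\ell_i=\kappa_i+m(N-i).$$

(They state it for the equivariant function that equals $(\mathbf x_1\cdots\mathbf x_N)^m\prod_{i<j}(y_i-y_j)^mP_\kappa(y)$ on diagonal matrices. Up to sign, this is $K^mP_\kappa$.) Since $\ell+\rho+\omega/2=s^\kappa$, the second equation holds for all integers $m\geq0$. It is rational in $m$, so it holds for all $g>0$.

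For the third, define $\Omega\in\mathcal D$ by $\Omega e^{\operatorname{tr}zY}=\operatorname{tr}(zYzY)\,e^{\operatorname{tr}zY}$. This is the bi-invariant operator with eigenvalue $\sum_i\ell_i(\ell_i+1-2i)$. The Jack operator

$$D_2=\sum_iy_i^2\partial_i^2+2g\sum_{i\ne j}\frac{y_i^2}{y_i-y_j}\partial_i$$

has eigenvalue $\sum_i\kappa_i(\kappa_i-1+2g(N-i))$ on $P_\kappa$ [16]. Comparing eigenvalues gives

$$\Theta(\Omega)=D_2-2(N-1)\sum_iy_i\partial_i+\text{const}.$$

Also $\Theta(\operatorname{tr}z)=\sum_i\partial_i$, because $K(Y+t)=K(Y)$ for scalar $t$. From $L^+=\frac12[\Omega,\operatorname{tr}z]+\omega\operatorname{tr}z$ we obtain

$$\Theta(L^+)=\tfrac12\Big[\sum_i\partial_i,\,D_2\Big]+(\omega-N+1)\sum_i\partial_i=B.$$

This proves (A.2).

### A.2 Cayley transform

The operators $L^\pm$ and $\mathcal C_u$ come from the enveloping algebra of $\mathrm{gl}_{2N}$ in its fractional linear action, and $L^\pm$ come from nilpotent elements. Hence the series

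$$\mathcal A_u=e^{\zeta\operatorname{ad}L^+}\,e^{\operatorname{ad}L^-/2\zeta}\,\mathcal C_u$$

terminates. By (A.2), $\Theta(\mathcal A_u)=A(u)^\dagger$, and so

$$\Theta(\mathcal A_u)1=\psi_u. \tag{A.3}$$

The local flows of $L^\pm$ are

$$e^{tL^-}f(z)=f(z+t),\qquad e^{tL^+}f(z)=\det(1-tz)^{-\omega}f\big(z(1-tz)^{-1}\big).$$

Put $h(z)=(1+\zeta z)(1-\zeta z)^{-1}$ and $e_0(z)=\det(1-\zeta^2z^2)^{-\omega/2}$. Composing the flows, and using that $C_u$ commutes with scalar dilations, we find

$$\mathcal A_u\,(e_0\cdot f\circ h)=e_0\cdot(C_uf)\circ h. \tag{A.4}$$

This identity of differential operators holds near $z=0$, and by continuation near all of $\mathfrak g_+$. Substitution in (4.4) gives

$$|e_0|^2\,\phi\circ h=\phi_0,\qquad\phi_0(z)=\det(1+zz^*)^{-\omega}.$$

For $Q\in\mathcal D$ let $Q^\sharp$ be the antiholomorphic operator obtained from $Q$ by $z\to-z$ and complex conjugation. The formal adjoint of a bi-invariant operator is obtained by $h\to h^{-1}$ and complex conjugation. Since $h(-z)=h(z)^{-1}$ and $e_0$ is even, (A.4) gives

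$$|e_0|^2\,(C_{u\bar v}\phi)\circ h=\mathcal A_u\mathcal A_v^\sharp\,\phi_0. \tag{A.5}$$

The map $h$ is a bijection from $\mathfrak g_+$ to $G_+$ with constant Jacobian. On $\mathfrak g_+$ we have $e_0=1$ and $h_{j,j+1}=2\zeta z_{j,j+1}$.

Every derivative of $\phi_0$ is bounded by a multiple of $(1+|z|^2)^{-\omega}$. For large $k$, the function $W=\hat\phi_0$ therefore has as many continuous, rapidly decreasing derivatives as we need. Lemma 2 and the homogeneity of $\varrho_g$ now give

$$\int T_\xi[C_{u\bar v}\phi]\,d\varrho_g=c'\int\big(\mathcal A_u\mathcal A_v^\sharp\phi_0\big)^{\wedge}\,|K|^{2m}\,dY, \tag{A.6}$$

with $c'$ independent of $u$ and $v$.

### A.3 The scalar product

Define a sesquilinear form on $\mathcal V$ by

$$(f_2,f_1)=\int\bar f_2\,f_1\,|K|^{2m}\,W\,dY.$$

On the Fourier kernel, $Q_1Q_2^\sharp$ acts as $\check Q_1\overline{\check Q_2}$. For large $g$ the function $|K|^{2m}$ has as many continuous derivatives as we need, so we may integrate by parts:

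$$\int\big(Q_1Q_2^\sharp\phi_0\big)^{\wedge}\,\bar f_2\,f_1\,|K|^{2m}\,dY=\big(\Theta(Q_2)f_2,\ \Theta(Q_1)f_1\big). \tag{A.7}$$

The function $\phi_0$ satisfies

$$L^-\phi_0=(L^+)^\sharp\phi_0,\qquad\mathcal C_{u'}\phi_0=\mathcal C_{u'}^\sharp\phi_0\quad\text{for real }u'\in\Lambda. \tag{A.8}$$

In the first identity both sides equal $-\omega\operatorname{tr}[(1+zz^*)^{-1}z^*]\,\phi_0$. For the second, expand $\phi_0$ near zero in the characters $\operatorname{tr}\pi_\ell(zz^*)=\sum_{i,j}|\pi_\ell(z)_{ij}|^2$. Both operators multiply such a term by the same real number, and the identity extends by real analyticity.

By (A.2), (A.7) and (A.8),

$$(f_2,J^+f_1)=(J^-f_2,f_1),\qquad(f_2,I(u')f_1)=(I(u')f_2,f_1),$$

where $u'$ runs over the $N$ elementary symmetric polynomials. The second relation makes the $P_\kappa$ orthogonal. By fact (d), the first then determines $(P_\kappa,P_\kappa)$ recursively from $(1,1)$. The physical scalar product obeys the same relations, so

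$$(f_2,f_1)=(1,1)\,\langle f_2|f_1\rangle .$$

Finally take $Q_1=\mathcal A_u$, $Q_2=\mathcal A_v$ and $f_1=f_2=1$ in (A.7). By (A.3), the right side of (A.6) equals $c'(1,1)\langle\psi_v|\psi_u\rangle$. This scalar product is real, so it equals $\langle\psi_u|\psi_v\rangle$. The case $u=v=1$ gives $c'(1,1)=Z$, and (4.9) follows. ∎
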